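\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\D}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
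\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\Ns}{\mathsf{N}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\cW}{c_{\mathrm{W}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Spectral dichotomy, Weyl's law, and completeness of modes for random acoustic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider acoustic operators with $L^\infty$ material parameters in a bounded Lipschitz domain of $\RR^d$, $d\ge2$. Karabash described the m-dissipative boundary conditions that give compact resolvents. We describe the strictly larger class that gives purely discrete spectra, and find the Fredholm spectrum for every m-dissipative condition. For impedance operators that are diagonal in a Laplace--Beltrami eigenbasis and have i.i.d.\ entries $\zeta_j$ with $\re\zeta_j\ge0$, we prove a dichotomy with no assumption on the distribution. If $\EE|\zeta_1|^{d-1}<\infty$, the complex eigenvalues almost surely (a.s.) obey Weyl's law. Otherwise the essential spectrum a.s.\ contains $0$ and is unbounded. In the first case, for a real eigenbasis and a log-H\"older continuous distribution with a large enough exponent, we prove that the root vectors are a.s.\ complete. One atom in the distribution can destroy completeness.
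\end{abstract}

{\small\noindent MSC2020-classes: 60H25, 47B80, 35P10, 35P20, 47B44}

\section{Introduction}

This paper concerns the spectra and the modes of lossy resonators whose interaction with the environment is described by a random boundary condition. The resonator is a bounded Lipschitz domain $\D\subset\RR^d$, in which waves obey $\beta\,\pa_t^2u=\Div(\al^{-1}\nabla u)$.

Karabash \cite{K24} parametrized the m-dissipative boundary conditions for this equation by contractions $K$ in $L^2(\pa\D)$. He proved that the 2nd order acoustic operator has a compact resolvent exactly when $K+I$ is compact. He then considered impedance operators that are diagonal in an eigenbasis of the Laplace--Beltrami operator and have i.i.d.\ entries $\zeta_j$. For sufficiently regular $\pa\D$, the resolvent is a.s.\ compact exactly when
\begin{equation}\label{e:M}
\EE|\zeta_1|^{d-1}<\infty .
\end{equation}
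The compactness criterion was recast for general impedance operators in \cite{K25}. The rough Weyl asymptotics proved in \cite{K26} extends criterion \eqref{e:M} to all Lipschitz boundaries.

If energy is lost through the boundary, the acoustic operator is not selfadjoint, and compactness of the resolvent says little about its spectrum. Three questions remain.
\begin{itemize}
\item[(Q1)] When is the spectrum purely discrete? The necessary conditions of \cite{K24,K25} apply only to selfadjoint operators.
\item[(Q2)] How many eigenvalues are there? A dissipative operator with compact resolvent may have none.
\item[(Q3)] Do the modes span the energy space?
\end{itemize}

We answer (Q1) for all m-dissipative boundary conditions. For the i.i.d.\ model we answer (Q1) and (Q2) for every distribution: the spectrum is discrete exactly under \eqref{e:M}, and then Weyl's law holds. The answer to (Q3) is a.s.\ positive for a real eigenbasis under a weak quantitative continuity assumption on the distribution, and it can be negative if there is an atom. We do not settle (Q3) for all non-atomic distributions. No regularity beyond a Lipschitz boundary and $L^\infty$ coefficients is used.

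The results are stated in Section \ref{s:Main} and proved in Sections \ref{s:Det}--\ref{s:Comp}. Section \ref{s:dis} discusses the remaining gaps and gives a partial result for all non-atomic distributions.

Our deterministic theorem combines classical extension theory \cite{GG91} with Matsaev's theorem on Volterra operators \cite{GK70}. Weyl's law for damping inside a smooth manifold is due to Markus \& Matsaev \cite{MM82}, see also Sj\"ostrand \cite{S00}. Petkov \cite{P21} obtained a Weyl formula for exterior problems with smooth boundary damping. Deriving completeness from resolvent bounds goes back to Keldysh, see \cite{GK69}. That randomness can provide such bounds is known from the work of Hager \& Sj\"ostrand \cite{HS08}. Our Lemma \ref{l:low} is a version, for complex symmetric operators, of the a priori estimate of Aizenman \& Molchanov \cite{AM93}. For a class of operators with deficiency indices $(1,1)$, completeness for almost all boundary conditions was obtained by Wang \cite{W25}. In our problem the deficiency indices are infinite, and the main additional step is the separation of high boundary frequencies in Lemma \ref{l:high}. Our counterexample is built from disappearing solutions in the sense of Majda \cite{M75}.

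\textbf{Notation.} Inner products $(\cdot|\cdot)$ are linear in the first argument, and $\langle\cdot,\cdot\rangle$ is the $L^2(\pa\D)$-pairing of the spaces $H^{\pm1/2}(\pa\D)$. The Schatten--von Neumann ideals are denoted by $\Sf_q$. For a closed operator $T$, the set $\si_\ess(T)$ is the spectrum without the isolated eigenvalues of finite algebraic multiplicity. The spectrum is \emph{purely discrete} if $\si_\ess(T)=\varnothing$. The \emph{Fredholm spectrum} $\si_\Fr(T)$ consists of all $\la$ such that $T-\la$ is not Fredholm. It is a closed subset of $\si_\ess(T)$. The letter $c$ denotes positive deterministic constants, whereas constants in $O(\cdot)$ may be random.

\section{Main results of the paper}\label{s:Main}

\subsection{Acoustic operators and the known results that we use}

Let $d\ge2$, and let $\D\subset\RR^d$ be a bounded connected open set with Lipschitz boundary. Let $\al\in L^\infty(\D,\RR^{d\times d}_{\mathrm{sym}})$ and $\beta\in L^\infty(\D,\RR)$ be uniformly positive. Put
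\[
a(u,w)=\int_\D(\al^{-1}\nabla u|\nabla w)_{\CC^d},\qquad (u|w)_\beta=\int_\D\beta u\overline w,\qquad (u|w)_\Hc=a(u,w)+(u|w)_\beta .
\]
We write $\Hc$ for $H^1(\D)$ with the last inner product. The energy space is $\XX=(H^1(\D)/\CC)\oplus L^2(\D)$ with $\|\{u,p\}\|^2=a(u,u)+(p|p)_\beta$. The maximal acoustic operator in $\XX$ is
\[
\Bc_{\max}\{u,p\}=\ii\{p,\ \beta^{-1}\Div(\al^{-1}\nabla u)\},\qquad p\in H^1(\D),\quad \Div(\al^{-1}\nabla u)\in L^2(\D).
\]
Let $\ga_0p\in H^{1/2}(\pa\D)$ be the trace of $p$, and let $\pa_\al u\in H^{-1/2}(\pa\D)$ be the normal trace of $\al^{-1}\nabla u$.

Fix a linear homeomorphism $V:L^2(\pa\D)\to H^{1/2}(\pa\D)$, and let $V^\natural$ be its adjoint with respect to $\langle\cdot,\cdot\rangle$. By \cite[Section 2]{K24}, the m-dissipative restrictions of $\Bc_{\max}$ are exactly the operators $\Bc_K$ given by
\begin{equation}\label{e:BC}
(K+I)V^{-1}\ga_0p-(K-I)V^\natural\pa_\al u=0 ,
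\end{equation}
where $K$ is a contraction in $L^2(\pa\D)$. Here m-dissipativity means that $\|(\Bc_K-\la)^{-1}\|\le1/\im\la$ for $\im\la>0$. The operator $\Bc_K$ is selfadjoint exactly when $K$ is unitary.

Any $V$ is allowed in this parametrization, and we choose one adapted to the medium. The space $\Hc_\pa=\Hc\ominus H^1_0(\D)$ consists of the solutions of $\Div(\al^{-1}\nabla w)=\beta w$, and $\ga_0$ maps it homeomorphically onto $H^{1/2}(\pa\D)$. We fix an isometry $\Pc$ of $L^2(\pa\D)$ onto $\Hc_\pa$, and from now on $V=\ga_0\Pc$.

The Neumann operator $\Bc^\Nr=\Bc_{-I}$ has a compact resolvent. Its eigenvalues are $\pm\nu_l$, where $\nu_l^2$ are the Neumann eigenvalues of $-\beta^{-1}\Div\al^{-1}\nabla$ and $\nu_l\ge0$. By Birman \& Solomyak \cite{BS72,BS80},
\begin{equation}\label{e:BS}
\#\{l:\nu_l\le r\}=\cW r^d+o(r^d),\qquad \cW=\frac{\mathrm{vol}\{|x|<1\}}{(2\pi)^d}\int_\D\beta^{d/2}(\det\al)^{1/2}.
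\end{equation}

Let $\{y_j\}_{j\in\NN}$ be an orthonormal basis of eigenfunctions of the nonnegative Laplace--Beltrami operator on $\pa\D$, with nondecreasing eigenvalues $\mu_j$. The vectors $(1+\mu_j)^{\mp1/4}y_j$ form a Riesz basis of $H^{\pm1/2}(\pa\D)$ \cite{GMMM11}. For every Lipschitz boundary \cite{K26},
\begin{equation}\label{e:mu}
1+\mu_j\asymp j^{2/(d-1)} .
\end{equation}

\subsection{Discrete spectra for general m-dissipative boundary conditions}

\begin{defn}
We say that $\Bc_K$ \emph{obeys Weyl's law} if its spectrum is purely discrete and its eigenvalues $\la_k$, counted with algebraic multiplicities, have the following property. For every $\vep\in(0,\pi/2)$ and each of the two signs,
\[
\#\{k:|\la_k|\le r,\ |\arg(\pm\la_k)|<\vep\}=\cW r^d+o(r^d)\qquad\text{as }r\to\infty,
\]
and the number of the other eigenvalues with $|\la_k|\le r$ is $o(r^d)$.
\end{defn}

\begin{thm}\label{t:Det}
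Let $K$ be a contraction in $L^2(\pa\D)$. Then:
\begin{itemize}
\item[(i)] $\si_\Fr(\Bc_K)=\bigl\{\ii\frac{\xi-1}{\xi+1}:\ \xi\in\si_\Fr(K),\ \xi\ne-1\bigr\}$. If the complement of this set is connected, the set equals $\si_\ess(\Bc_K)$.
\item[(ii)] The spectrum of $\Bc_K$ is purely discrete if and only if $\si_\Fr(K)=\{-1\}$, i.e., if and only if $K+I$ is a Riesz operator.
\item[(iii)] If $K+I\in\Sf_d$, then $\Bc_K$ has a compact resolvent and obeys Weyl's law. The exponent $d$ cannot be increased: if $K$ is unitary and $\Bc_K$ obeys Weyl's law, then $K+I\in\Sf_q$ for all $q>d$.
\end{itemize}
\end{thm}

This theorem is proved in Section \ref{s:Det}. It applies pointwise to random contractions.

\begin{ex}[discrete spectrum without a compact resolvent]\label{ex:Riesz}
Let $J$ be unitarily equivalent to the orthogonal sum of countably many copies of the operator $f\mapsto\int_0^xf$ in $L^2(0,1)$. Then $\re J\ge0$, $\si(J)=\{0\}$, and $J$ is not compact. Hence $K=(J-I)(J+I)^{-1}$ is a contraction with $\si(K)=\{-1\}$, and $K+I$ is not compact. The operator $\Bc_K$ has a purely discrete spectrum, but its resolvent is not compact.
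\end{ex}

\subsection{Random impedance operators and the spectral dichotomy}

Let $\zeta=\{\zeta_j\}_{j\in\NN}$ be i.i.d.\ complex random variables with $\re\zeta_j\ge0$. Put $\Zc_\zeta f=\sum_j\zeta_j(f|y_j)y_j$ for all $f\in H^{1/2}(\pa\D)$ such that the series converges in $H^{-1/2}(\pa\D)$. The boundary condition
\[
\pa_\al u=-\Zc_\zeta\ga_0p
\]
defines a random m-dissipative restriction $\Bc_\zeta$ of $\Bc_{\max}$. This is the operator $\widehat\Bc^{\diag(\zeta)}$ of \cite{K24}.

We call $\theta\in[-\pi/2,\pi/2]$ a \emph{heavy direction} if $\EE\bigl[|\zeta_1|^{d-1};\ |\arg\zeta_1-\theta|\le\vep\bigr]=\infty$ for all $\vep>0$. By compactness, a heavy direction exists exactly when \eqref{e:M} fails. Put $\ell_\theta=\{-\ii\ee^{-\ii\theta}t:t\ge0\}$.

\begin{thm}[dichotomy]\label{t:Dich}
\leavevmode
\begin{itemize}
\item[(i)] If \eqref{e:M} holds, then a.s.\ $\Bc_\zeta$ has a compact resolvent and obeys Weyl's law.
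\item[(ii)] There is a constant $c_0=c_0(\D,\al,\beta)>1$ with the following property. If \eqref{e:M} fails and $\theta$ is a heavy direction, then a.s.\ $\si_\ess(\Bc_\zeta)$ meets every segment $\{\la\in\ell_\theta:r\le|\la|\le c_0r\}$, $r>0$. In particular, $\si_\ess(\Bc_\zeta)$ contains $0$ and is unbounded.
\item[(iii)] Suppose that \eqref{e:M} fails and that, for some $\theta$ and all $\vep\in(0,1)$,
\begin{equation}\label{e:tail}
\liminf_{t\to\infty}\frac{\PP\{|\zeta_1-t\ee^{\ii\theta}|\le\vep t\}}{\PP\{|\zeta_1|>t\}}>0 .
\end{equation}
Then a.s.\ $\ell_\theta\subseteq\si_\ess(\Bc_\zeta)$. If, moreover, $\ee^{-\ii\theta}\zeta_1\ge0$ a.s., then a.s.\ $\si_\ess(\Bc_\zeta)=\ell_\theta$.
\end{itemize}
\end{thm}

This theorem is proved in Section \ref{s:Dich}. The compactness in (i) is known from \cite{K24,K26}. Statements (i) and (ii) show at once that Example \ref{ex:Riesz} has no counterpart in the i.i.d.\ model.

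\begin{cor}
For every distribution of $\zeta_1$, each of the following properties of $\Bc_\zeta$ has probability $1$ if \eqref{e:M} holds and probability $0$ otherwise: the resolvent is compact; the spectrum is purely discrete; Weyl's law holds.
\end{cor}

\subsection{Completeness of root vectors and modal expansions}

The continuity of the distribution is measured by the concentration function
\[
\sfr(t)=\sup_{w\in\CC}\PP\{|\zeta_1-w|\le t\},\qquad t>0 .
\]
Put $\kappa_d=12d^2+38d+3$, and denote by $P_\la$ the Riesz projection of $\Bc_\zeta$ at an eigenvalue $\la$.

\begin{thm}[completeness]\label{t:Comp}
Assume \eqref{e:M}, and let the eigenfunctions $y_j$ be chosen real-valued.
\begin{itemize}
\item[(i)] If $\sfr(t)=O(|\log t|^{-\kappa})$ as $t\to0$ for some $\kappa>\kappa_d$, then a.s.\ the root vectors of $\Bc_\zeta$ span a dense subspace of $\XX$.
\item[(ii)] If $\sfr(t)=O(t^\tau)$ for some $\tau>0$, then there is $l=l(d,\tau)\in\NN$ with the following property. Almost surely there are radii $\rho_m\to\infty$ such that, in the norm of $\XX$,
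\[
\Phi=\lim_{m\to\infty}\sum_{\la\in\si(\Bc_\zeta),\ |\la|<\rho_m}P_\la\Phi\qquad\text{for all }\Phi\in\dom\Bc_\zeta^{\,l}.
\]
\item[(iii)] If $\PP\{\zeta_1=b\}>0$ for some $b>0$, then there are smooth $\al,\beta$ in the unit ball for which, with positive probability, the closed span of the root vectors has infinite codimension.
\end{itemize}
\end{thm}

This theorem is proved in Section \ref{s:Comp}. The assumption of (ii) holds for distributions with a bounded density on the half-plane or on a line. Since $\ee^{-\ii t\Bc_\zeta}$ is a contraction, (ii) gives a modal expansion of the solution $\ee^{-\ii t\Bc_\zeta}\Phi$ that converges uniformly in $t\ge0$.

\begin{ex}[Pareto impedances]
Let $\ee^{-\ii\theta}\zeta_1$ have a Pareto distribution with tail exponent $a_0$. If $a_0\le d-1$, then a.s.\ $\si_\ess(\Bc_\zeta)=\ell_\theta$. This ray is $[0,\infty)$ in the superconducting model $\theta=-\pi/2$ of \cite{K24}, and is $-\ii[0,\infty)$ for pure damping, $\theta=0$. If $a_0>d-1$, then a.s.\ Weyl's law holds and, for real $y_j$, the root vectors are complete.
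\end{ex}

\section{A resolvent formula and the proof of Theorem \ref{t:Det}}\label{s:Det}

For $\Phi=\{u,p\}$ and $\wt\Phi=\{\wt u,\wt p\}$ in $\dom\Bc_{\max}$, integration by parts gives
\begin{equation}\label{e:Green}
(\Bc_{\max}\Phi|\wt\Phi)-(\Phi|\Bc_{\max}\wt\Phi)=\ii\langle\pa_\al u,\ga_0\wt p\rangle+\ii\langle\ga_0p,\pa_\al\wt u\rangle .
\end{equation}
Put $\Ga_0\Phi=V^{-1}\ga_0p$, $\Ga_1\Phi=V^\natural\pa_\al u$, and $\Ga_\pm=\Ga_0\pm\Ga_1$. Then \eqref{e:BC} reads $\Ga_+\Phi=-K\Ga_-\Phi$.

The maps $W_\pm h=\{\pm\Pc h,\Pc h\}$ are isometries from $L^2(\pa\D)$ onto $\ker(\Bc_{\max}\mp\ii)$. Since $\langle\pa_\al\Pc h,Vh'\rangle=(\Pc h|\Pc h')_\Hc=(h|h')$, we have $\Ga_0W_\pm=I$ and $\Ga_1W_\pm=\pm I$. By Rellich's theorem, $W_++W_-$ is compact.

\begin{lem}[Krein-type formula]
Let $R_K=(\Bc_K-\ii)^{-1}$ and $R_\Nr=(\Bc^\Nr-\ii)^{-1}$. Then
\begin{equation}\label{e:Krein}
R_K=R_\Nr-\tfrac{\ii}{2}W_+(K+I)W_-^* .
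\end{equation}
\end{lem}

\begin{proof}
Taking $\wt\Phi=W_-h$ in \eqref{e:Green}, we get $\Ga_-\Phi=\ii W_-^*(\Bc_{\max}-\ii)\Phi$. Hence $\Ga_+R_K=-\ii KW_-^*$ and $\Ga_+R_\Nr=\ii W_-^*$. The range of $R_K-R_\Nr$ lies in $\ran W_+$, and $\Ga_+W_+=2I$. This gives \eqref{e:Krein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Det}]
(i)--(ii) By \eqref{e:Krein}, $R_K$ differs from $\frac\ii2W_+(K+I)W_+^*$ by a compact operator. Moreover, $\Bc_K-\la=(I-(\la-\ii)R_K)(\Bc_K-\ii)$, and $W_+$ is an isometry. Therefore $\Bc_K-\la$ is Fredholm exactly when $I-\frac\ii2(\la-\ii)(K+I)$ is Fredholm. Solving $\frac\ii2(\la-\ii)(\xi+1)=1$ for $\la$, we obtain the formula in (i).

If $\CC\setminus\si_\Fr(\Bc_K)$ is connected, we apply the analytic Fredholm theorem on this set to $I-(\la-\ii)R_K$, which is invertible at $\la=\ii$. It shows that the spectrum in this set is discrete. This completes (i). Statement (ii) follows because $\si_\Fr(K)\neq\varnothing$.

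(iii) Let $K+I\in\Sf_d$. Then $R_K$ is compact by \eqref{e:Krein}. Choose a real $\la_0$ outside the spectra of $\Bc_K$ and $\Bc^\Nr$, and put $T=(\Bc_K-\la_0)^{-1}$ and $H=(\Bc^\Nr-\la_0)^{-1}=H^*$. Then
\[
T-H=(I+(\la_0-\ii)T)(R_K-R_\Nr)(I+(\la_0-\ii)H)\in\Sf_d .
\]

Let $t_k=(\la_k-\la_0)^{-1}$ be the eigenvalues of $T$. Let $\{\phi_k\}$ be an orthonormal Schur system in the closed span of the root vectors, so that $(T\phi_k|\phi_k)=t_k$. Put $T_0=\sum t_k(\cdot|\phi_k)\phi_k$. The operator $Q=T-T_0$ is Volterra, i.e., it is compact and $\si(Q)=\{0\}$; see \cite[Section I.4]{GK69}.

The numbers $\im t_k$ are diagonal entries of $\im T\in\Sf_d$, and so $\sum|\im t_k|^d<\infty$. Consequently, $\im Q\in\Sf_d$. Matsaev's theorem \cite[Section III.6]{GK70} states that a Volterra operator with imaginary part in $\Sf_q$, $1<q<\infty$, belongs to $\Sf_q$. Thus $Q\in\Sf_d$ and $\re T_0-H\in\Sf_d$.

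An operator of class $\Sf_d$ has $o(r^d)$ singular values larger than $1/r$. Hence \eqref{e:BS} and the Weyl inequalities for sums of selfadjoint operators give
\[
\#\{k:\pm\re t_k\ge1/r\}=\cW r^d+o(r^d).
\]
Fix $\eta\in(0,1)$. Apart from $o(r^d)$ indices, $|\im t_k|\le\eta/r$. For the remaining indices, $|t_k|\ge1/r$ implies that $|\re t_k|\ge(1-\eta)/r$ and that $t_k$ makes an angle of at most $\arcsin\eta$ with the real axis. Letting $\eta\to0$, we obtain Weyl's law for the numbers $1/t_k=\la_k-\la_0$, and hence for $\la_k$.

Finally, if $\Bc_K$ is selfadjoint and obeys Weyl's law, then $R_K,R_\Nr\in\Sf_q$ for $q>d$. So $K+I=2\ii W_+^*(R_K-R_\Nr)W_-\in\Sf_q$.
\end{proof}

\section{Singular sequences and the proof of Theorem \ref{t:Dich}}\label{s:Dich}

\subsection{The impedance operator as an operator in $\Hc$}

Define $g_j\in\Hc$ by $(w|g_j)_\Hc=(\ga_0w|y_j)$ for all $w\in\Hc$. The adjoint of the surjection $\ga_0$ maps $H^{-1/2}(\pa\D)$ homeomorphically onto $\Hc_\pa$ and sends $y_j$ to $g_j$. Hence the unit vectors $e_j=g_j/\|g_j\|$ form a Riesz basis of $\Hc_\pa$. By \eqref{e:mu}, there is $c_1=c_1(\D,\al,\beta)\ge1$ such that
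\begin{equation}\label{e:g}
c_1^{-1}j^{-1/(d-1)}\le\|g_j\|^2\le c_1j^{-1/(d-1)} .
\end{equation}
Define $Y:\ell^2\to\Hc$ by $Y\{x_j\}=\sum x_je_j$, and put
\[
z_j=\zeta_j\|g_j\|^2,\qquad D=\diag(z_j),\qquad \Zs=YDY^*=\sum_j\zeta_j(\cdot|g_j)_\Hc\,g_j .
\]
The domain of $\Zs$ consists of all $p$ with $\sum|z_j(p|e_j)_\Hc|^2<\infty$. Integration by parts shows that $\{u,p\}\in\dom\Bc_\zeta$ and $\Bc_\zeta\{u,p\}=\ii\{p,h\}$ if and only if $p\in\dom\Zs$ and
\begin{equation}\label{e:weak}
a(u,w)+(\Zs p|w)_\Hc+(h|w)_\beta=0\qquad\text{for all }w\in\Hc .
\end{equation}

The boundary condition can also be written as $\Ga_1\Phi=-Z\Ga_0\Phi$, where $Z=(\Pc^*Y)D(\Pc^*Y)^*$. Since $\Pc^*Y$ is a homeomorphism, $Z$ is m-accretive. Therefore
\begin{equation}\label{e:Cayley}
\Bc_\zeta=\Bc_K\qquad\text{with}\qquad K=(Z-I)(Z+I)^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:Dich} (i)]
For $x\ge0$, \eqref{e:g} implies $\sum_j\min(1,x^d\|g_j\|^{2d})\le c(1+x^{d-1})$. Under \eqref{e:M}, the sum $\sum\min(1,|z_j|^d)$ thus has a finite expectation, and so
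\begin{equation}\label{e:ld}
\sum_j|z_j|^d<\infty\qquad\text{a.s.}
\end{equation}
Then $K+I=2Z(Z+I)^{-1}\in\Sf_d$, and Theorem \ref{t:Det} (iii) applies.
\end{proof}

\subsection{Essential spectrum produced by isolated large impedances}

The vectors $e_j$ need not be asymptotically orthogonal. However, large values of $z_j$ are rare, and so a typical large value hardly interacts with the others.

\begin{lem}\label{l:ess}
Let $S\subset\CC\setminus\{0\}$ be compact, and let $\sum_j\PP\{z_j\in S\}=\infty$. Then a.s.\ there is $z\in S$ such that $-\ii/z\in\si_\Fr(\Bc_\zeta)$.
\end{lem}

\begin{proof}
\emph{Step 1.} The random variable
\[
\eta_j=\Bigl(\sum_{k\ne j}\min(1,|z_k|^2)\,|(e_j|e_k)_\Hc|^2\Bigr)^{1/2}
\]
is independent of $z_j$. The numbers $q_k=\EE\min(1,|z_k|^2)$ tend to $0$, so that $\diag(q_k^{1/2})$ is compact. Since $e_j\to0$ weakly, $\EE\eta_j^2\le\|\diag(q_k^{1/2})Y^*e_j\|^2\to0$.

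We can therefore choose disjoint finite sets $J_m\subset\NN$ such that
\[
m\le\sum_{j\in J_m}\PP\{z_j\in S\}\le m+1,\qquad \EE\eta_j^2\le m^{-5}\quad\text{for }j\in J_m .
\]
The probability that no $j\in J_m$ has $z_j\in S$ is at most $\ee^{-m}$. By independence and Markov's inequality, the probability that some $j\in J_m$ has both $z_j\in S$ and $\eta_j>1/m$ is at most $(m+1)m^{-3}$. By the Borel--Cantelli lemma and the compactness of $S$, there is a.s.\ a sequence of indices $j\to\infty$ along which $\eta_j\to0$ and $z_j\to z\in S$.

\emph{Step 2.} Let $\{e_k'\}$ be the Riesz basis of $\Hc_\pa$ biorthogonal to $\{e_k\}$. For $j$ in the chosen sequence, put
\[
p_j=e_j-\sum_{k\ne j,\ |z_k|>1}(e_j|e_k)_\Hc\,e_k' .
\]
The coefficient $(p_j|e_k)_\Hc$ vanishes for the indices $k$ in this sum and equals $(e_j|e_k)_\Hc$ for all other $k$. Hence $p_j\in\dom\Zs$ and
\[
\|p_j-e_j\|_\Hc+\|\Zs p_j-z_je_j\|_\Hc\le c\eta_j .
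\]
Put $u_j=-\Zs p_j$ and $\Phi_j=\{u_j,p_j\}$. Then \eqref{e:weak} holds with $h=u_j$. For $\la=-\ii/z$,
\[
(\Bc_\zeta-\la)\Phi_j=\{\ii p_j+\la\Zs p_j,\ \ii u_j-\la p_j\}.
\]
The first component tends to $0$ in $\Hc$. The sequences $u_j$ and $p_j$ tend to $0$ weakly in $\Hc$, and so strongly in $L^2(\D)$. Thus $(\Bc_\zeta-\la)\Phi_j\to0$, $\Phi_j\to0$ weakly, and $\|\Phi_j\|\to|z|>0$. Therefore $\Bc_\zeta-\la$ is not Fredholm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Dich} (ii)--(iii)]
(ii) Put $c_0=2c_1^2$. For $s,\vep>0$, let
\[
S=\{z:\ s\le|z|\le c_0s,\ |\arg z-\theta|\le\vep\}.
\]
If $|\arg w-\theta|\le\vep$, then \eqref{e:g} gives $w\|g_j\|^2\in S$ whenever $|w|/(2c_1s)\le j^{1/(d-1)}\le|w|/(c_1s)$. There are at least $c|w|^{d-1}-1$ such indices, where $c$ depends on $s$. Since $\theta$ is heavy, $\sum_j\PP\{z_j\in S\}=\infty$. We apply Lemma \ref{l:ess} for all rational $s$ and $\vep$. As $\si_\Fr(\Bc_\zeta)$ is closed, (ii) follows.

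(iii) Let $S=\{z:|z-s\ee^{\ii\theta}|\le\vep s\}$ with $s>0$ and $0<\vep<1$. By \eqref{e:tail}, for all large $j$,
\[
\PP\{z_j\in S\}\ge c\,\PP\{|\zeta_1|>s\|g_j\|^{-2}\}.
\]
The sum of the right-hand sides diverges by \eqref{e:g} and the failure of \eqref{e:M}. Lemma \ref{l:ess} with rational $s$ and $\vep$ gives $\ell_\theta\subseteq\si_\Fr(\Bc_\zeta)$ a.s.

If $\ee^{-\ii\theta}\zeta_j\ge0$ for all $j$, then $\ee^{-\ii\theta}Z$ is selfadjoint and nonnegative. By \eqref{e:Cayley}, $\si(K)$ lies in the image of $\ee^{\ii\theta}[0,\infty]$ under $z\mapsto\frac{z-1}{z+1}$. Theorem \ref{t:Det} (i) now yields $\si_\Fr(\Bc_\zeta)\subseteq\ell_\theta$. Since $\CC\setminus\ell_\theta$ is connected, $\si_\ess(\Bc_\zeta)=\ell_\theta$.
\end{proof}

\section{Resolvent estimates and the proof of Theorem \ref{t:Comp}}\label{s:Comp}

In this section the assumptions of Theorem \ref{t:Comp} are in force. In particular, \eqref{e:ld} holds and $\Zs$ is a.s.\ compact. We shall bound the resolvent $R(\la)=(\Bc_\zeta-\la)^{-1}$ on a sequence of circles.

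\subsection{Reduction to an operator pencil}

Define the selfadjoint operator $C$ in $\Hc$ by $(Cp|w)_\Hc=(p|w)_\beta$. It has a basis of eigenvectors with eigenvalues $(1+\nu_l^2)^{-1}$, and $C\in\Sf_d$ by \eqref{e:BS}. Put
\[
L(\la)=I-(1+\la^2)C-\ii\la\Zs .
\]
Let $\la\ne0$. By \eqref{e:weak}, the equation $(\Bc_\zeta-\la)\{u,p\}=\{f,g\}$ is equivalent to the system
\[
u=(\ii p-f)/\la\ \text{ modulo constants},\qquad (L(\la)p|w)_\Hc=\la(g|w)_\beta-\ii a(f,w)\quad\text{for all }w\in\Hc .
\]
Since $L(\la)-I$ is compact, $L(\la)$ is invertible exactly when $\la\notin\si(\Bc_\zeta)$. In this case,
\begin{equation}\label{e:RL}
\|R(\la)\|\le1+c|\la|\,\|L(\la)^{-1}\|\qquad\text{for }|\la|\ge1 .
\end{equation}

The functions
\[
G_{jk}(\la)=\la\,(L(\la)^{-1}g_k|g_j)_\Hc
\]
are holomorphic outside $\si(\Bc_\zeta)\cup\{0\}$. Complex conjugation $p\mapsto\overline p$ is antiunitary in $\Hc$ and commutes with $C$. It fixes every $g_j$, because $y_j$ is real. Hence it transforms $L(\la)$ into $L(\la)^*$, and we obtain the reciprocity relation $G_{jk}=G_{kj}$.

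\subsection{Averaging over individual impedances}

\begin{lem}\label{l:low}
Suppose that $\zeta_1\neq0$ a.s. Then, for almost every $\la\in\CC$, all $j,k\in\NN$, and all $t>0$,
\[
\PP\{|G_{jk}(\la)|>2/t\}\le4\sfr(t).
\]
\end{lem}

\begin{proof}
A superscript $j$ indicates that $\zeta_j$ is replaced by $0$. Each of the pencils $L$, $L^j$, $(L^j)^k$ is a.s.\ invertible outside a countable set of $\la$. By Fubini's theorem, for almost every $\la$ all of them are a.s.\ invertible. Fix such a $\la$. The resolvent identity for the rank-one difference $L-L^j$ gives
\begin{equation}\label{e:rank1}
G_{kl}=G^j_{kl}+\ii\zeta_jG^j_{kj}G_{jl}.
\end{equation}

Take $k=l=j$. Then either $G^j_{jj}=G_{jj}=0$, or $|G_{jj}|=|\zeta_j+\ii/G^j_{jj}|^{-1}$. Since $G^j_{jj}$ is independent of $\zeta_j$, we get $\PP\{|G_{jj}|>1/t\}\le\sfr(t)$. This settles the case $j=k$. For $k\ne j$, the same bound holds for $G_{kk}$, for $G^j_{kk}$, and trivially for $1/\zeta_j$.

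Taking $l=j$ and then $l=k$ in \eqref{e:rank1}, we find
\[
G_{kj}=G^j_{kj}(1+\ii\zeta_jG_{jj}),\qquad G_{kk}-G^j_{kk}=\ii\zeta_jG^j_{kj}G_{jk}.
\]
Hence $\ii\zeta_jG_{kj}G_{jk}=(1+\ii\zeta_jG_{jj})(G_{kk}-G^j_{kk})$. By reciprocity,
\[
|G_{jk}|^2\le\bigl(|\zeta_j|^{-1}+|G_{jj}|\bigr)\bigl(|G_{kk}|+|G^j_{kk}|\bigr).
\]
Each of the four terms on the right exceeds $1/t$ with probability at most $\sfr(t)$.
\end{proof}

\subsection{Separation of high boundary frequencies}

Lemma \ref{l:low} can be summed only over finitely many indices. We now show that the remaining indices contribute almost like a normal operator. For $m\in\NN$, put
\[
r=2^m,\qquad\de=r^{-2d-6},\qquad n=\de^{-3d}=r^{6d(d+3)} .
\]
Write $\Zs=\Zs_\le+\Zs_>$, where the two parts contain the terms with $j\le n$ and with $j>n$, respectively. Put $L_>(\la)=I-(1+\la^2)C-\ii\la\Zs_>$.

\begin{lem}\label{l:high}
Almost surely, for every large $m$ there is $\rho_m\in[r,2r]$ such that the circle $|\la|=\rho_m$ lies at a distance greater than $r^{-d}$ from $\si(\Bc_\zeta)$, and $\|L_>(\la)^{-1}\|\le cr^{2d+2}$ on this circle.
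\end{lem}

\begin{proof}
\emph{Step 1.} Let $\Pi$ be the coordinate projection in $\ell^2$ onto the random set $\{k>n:|z_k|>\de\}$. By \eqref{e:M}, \eqref{e:g}, and Markov's inequality,
\[
\pi_k:=\PP\{|z_k|>\de\}\le c\,\de^{-(d-1)}/k .
\]
The operator $F=Y^*Y-I$ is bounded and selfadjoint, and its matrix has zero diagonal. By independence and the inequality $2\pi_k\pi_l\le\pi_k^2+\pi_l^2$,
\[
\EE\|\Pi F\Pi\|_{\Sf_2}^2=\sum_{k,l>n}\pi_k\pi_l|F_{kl}|^2\le\|F\|^2\sum_{k>n}\pi_k^2\le c\,\de^{-2(d-1)}/n .
\]
Next, let $X=Y^*C^2Y$, so that $\Tr X^{d/2}<\infty$. Since $d\ge2$, Jensen's inequality gives $(Xx|x)^{d/2}\le(X^{d/2}x|x)$ for unit vectors $x$. Therefore
\[
\EE\|CY\Pi\|^d\le\EE\Tr(\Pi X^{d/2}\Pi)\le c\,\de^{-(d-1)}/n .
\]
Thus each of the norms $\|\Pi F\Pi\|$ and $\|CY\Pi\|$ exceeds $\de$ with probability at most $c\de^d$. By the Borel--Cantelli lemma and \eqref{e:ld}, a.s.\ for all large $m$,
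\[
\|\Pi F\Pi\|\le\de,\qquad\|CY\Pi\|\le\de,\qquad\sup_{k>n}|z_k|\le1 .
\]

\emph{Step 2.} Consider the polar decomposition $Y\Pi=U(\Pi+\Pi F\Pi)^{1/2}$. The partial isometry $U$ has initial space $\ran\Pi$, and $\|Y\Pi-U\|\le\de$. Since $\Pi$ commutes with $D$, the compact operator $\Ns=UDU^*$ is normal, and its nonzero eigenvalues are among the $z_k$. The terms of $\Zs_>$ with $|z_k|\le\de$ have a sum of norm at most $c\de$. Consequently,
\[
\|\Zs_>-\Ns\|\le c\de,\qquad\|C\Ns\|\le\|CU\|\le2\de .
\]
For $|\la|\le2r$, it follows that
\begin{equation}\label{e:factor}
\bigl\|L_>(\la)-(I-(1+\la^2)C)(I-\ii\la\Ns)\bigr\|\le cr^3\de=cr^{-2d-3}.
\end{equation}

\emph{Step 3.} Consider the numbers $\nu_l$, the numbers $1/|z_k|$, and the moduli of the eigenvalues of $\Bc_\zeta$. By \eqref{e:BS}, \eqref{e:ld}, and Theorem \ref{t:Dich} (i), only $O(r^d)$ of them lie in $[0,3r]$. Their $r^{-d}$-neighborhoods have total length $O(1)$. So, for large $m$, some $\rho_m\in[r,2r]$ lies at a distance greater than $r^{-d}$ from all of these numbers.

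Both factors in \eqref{e:factor} are normal. For $|\la|=\rho_m$, their eigenvalues other than $1$ satisfy
\[
\frac{|\nu_l^2-\la^2|}{1+\nu_l^2}\ge\frac{|\nu_l^2-\rho_m^2|}{1+\nu_l^2}\ge cr^{-d-1},\qquad|1-\ii\la z_k|\ge\bigl|1-\rho_m|z_k|\bigr|\ge cr^{-d-1}.
\]
This follows from the choice of $\rho_m$ if $\nu_l\le3r$, respectively $1/|z_k|\le3r$. In the opposite cases the expressions are bounded below by $1/3$. The product in \eqref{e:factor} therefore has an inverse of norm at most $cr^{2d+2}$. A Neumann series completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:Comp}}

\emph{Step 1: a bound on circles.} In case (i), fix $\kappa'\in(\kappa_d,\kappa)$ and put $\varphi(x)=(\log^+x)^{\kappa'}$. In case (ii), put $\varphi(x)=x^{\tau/2}$. Lemma \ref{l:low} gives $\EE\varphi(|G_{jk}(\la)|)\le c$ for almost every $\la$, uniformly in $j$, $k$, and $\la$. Hence the random variable
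\[
\Sigma_m=\sum_{j,k\le n}\int_{|\la|\le3r}\varphi(|G_{jk}(\la)|)\,\dd^2\la
\]
satisfies $\EE\Sigma_m\le cn^2r^2$. By the Borel--Cantelli lemma, a.s.\ $\Sigma_m\le n^2r^3$ for all large $m$.

Let $|\la|=\rho_m$. The function $\varphi(|G_{jk}|)$ is subharmonic in the disc of radius $r^{-d}$ centered at $\la$, since this disc contains no eigenvalues. The mean value inequality gives
\begin{equation}\label{e:Gbound}
\varphi(|G_{jk}(\la)|)\le r^{2d}n^2r^3=r^{\kappa_d},\qquad j,k\le n .
\end{equation}
Applying the resolvent identity twice, we get
\[
L^{-1}=L_>^{-1}+\ii\la L_>^{-1}\Zs_\le L_>^{-1}-\la L_>^{-1}\Bigl(\sum_{j,k\le n}\zeta_j\zeta_kG_{jk}\,(\cdot|g_k)_\Hc\,g_j\Bigr)L_>^{-1}.
\]
Here $\|\Zs_\le\|=O(1)$, and $|\zeta_j|\,\|g_j\|=|z_j|/\|g_j\|=O(n)$ for $j\le n$. By Lemma \ref{l:high} and \eqref{e:RL}, there is an exponent $M=M(d)$ such that a.s., for all large $m$,
\begin{equation}\label{e:Rbound}
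\|R(\la)\|\le r^M\Bigl(1+\max_{j,k\le n}|G_{jk}(\la)|\Bigr),\qquad|\la|=\rho_m .
\end{equation}

\emph{Step 2: statement (i).} Let $\Psi$ be orthogonal to all root vectors, and let $\Phi\in\XX$. The principal part of $R$ at an eigenvalue has its range in the corresponding root subspace. So $f(\la)=(R(\la)\Phi|\Psi)$ extends to an entire function. By \eqref{e:Gbound} and \eqref{e:Rbound}, $\log^+|f|=O(r^{\kappa_d/\kappa'})$ on the circles $|\la|=\rho_m$. Since $2^m\le\rho_m\le2^{m+1}$, the maximum principle shows that $f$ has order less than $1$.

By m-dissipativity, $|f(\la)|\le\|\Phi\|\,\|\Psi\|/\im\la$ in the upper half-plane. In particular, $f$ is bounded on the line $\im\la=1$. The Phragm\'en--Lindel\"of principle, applied on both sides of this line, shows that $f$ is bounded. Thus $f$ is constant, and the constant is $0$. Since $\ran R(\ii)$ is dense, $\Psi=0$.

\emph{Step 3: statement (ii).} Now \eqref{e:Gbound} and \eqref{e:Rbound} give $\|R(\la)\|\le2r^{M'}$ on the circles, where $M'=M+2\kappa_d/\tau$. Take an integer $l>M'+1$. For $\Phi\in\dom\Bc_\zeta^{\,l}$,
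\[
R(\la)\Phi=-\sum_{k=0}^{l-1}\frac{(\Bc_\zeta-\ii)^k\Phi}{(\la-\ii)^{k+1}}+\frac{R(\la)(\Bc_\zeta-\ii)^l\Phi}{(\la-\ii)^l}.
\]
Integration over the circle yields
\[
\sum_{|\la|<\rho_m}P_\la\Phi=-\frac1{2\pi\ii}\oint_{|\la|=\rho_m}R(\la)\Phi\,\dd\la=\Phi+O(r^{M'+1-l}).
\]

\emph{Step 4: statement (iii).} By \eqref{e:Green}, any two classical solutions of $\ii\pa_t\Phi=\Bc_{\max}\Phi$ satisfy
\begin{equation}\label{e:flux}
\frac{\dd}{\dd t}(\Phi|\wt\Phi)=\langle\pa_\al u,\ga_0\wt p\rangle+\langle\ga_0p,\pa_\al\wt u\rangle .
\end{equation}
Let $\D$ be the unit ball, so that $y_1$ is constant. Choose smooth uniformly positive coefficients with $\al=b^{-1}|x|^{d-1}I$ and $\beta=b|x|^{1-d}$ for $|x|\ge1/2$. In this shell, $\beta^{-1}\Div\al^{-1}\nabla$ acts on radial functions as the second radial derivative. Hence, for $\chi\in C_0^\infty(1/2,1)$,
\[
\wt\Phi(t)=\{\chi(|x|+t),\ \chi'(|x|+t)\},\qquad-1/2\le t\le0,
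\]
is a solution. It satisfies $\wt\Phi(-1/2)=0$ and $\pa_\al\wt u=b\ga_0\wt p$, and $\ga_0\wt p$ is a multiple of $y_1$.

Suppose that $\zeta_1=b$, and let $\Phi_0$ be a root vector of $\Bc_\zeta$. The solution $\Phi(t)$ with $\Phi(0)=\Phi_0$ exists for all real $t$ inside the finite-dimensional root subspace. The right-hand side of \eqref{e:flux} equals $(b-\zeta_1)(\ga_0p|\ga_0\wt p)=0$. Therefore $(\Phi_0|\wt\Phi(0))=(\Phi(-1/2)|\wt\Phi(-1/2))=0$. As $\chi$ varies, the vectors $\wt\Phi(0)$ fill an infinite-dimensional space. \qed

\section{Discussion and additional remarks}\label{s:dis}

\subsection{Non-atomic distributions and disappearing solutions}

It is natural to ask whether Theorem \ref{t:Comp} (i) holds for every distribution without atoms. We have not proved this. The exponent $\kappa_d$ is not optimized, but the summation of Lemma \ref{l:low} over $j,k\le n$ needs some rate of decay of $\sfr(t)$.

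In the example of Theorem \ref{t:Comp} (iii), the outgoing waves $u=\chi(|x|-t)$ satisfy the boundary condition and vanish in finite time. This mechanism can be excluded for all non-atomic distributions, even without \eqref{e:M}.

\begin{prop}
Let $y_j$ be real-valued, and let the distribution of $\zeta_1$ have no atoms. Then a.s.\ all operators $\ee^{-\ii t\Bc_\zeta}$, $t\ge0$, are injective.
\end{prop}

\begin{proof}
The resolvent is injective and commutes with the semigroup. So it suffices to consider solutions $\Phi(t)=\ee^{-\ii t\Bc_\zeta}R(\ii)\Psi$ with $\Psi\in\XX$. For them the functions $h_k(t)=(\ga_0p(t)|y_k)$, $t\ge0$, are continuous. For $k\in\NN$ and rational $s>0$, let $E_{k,s}$ be the set of sequences $\zeta$ that admit such a solution with $\Phi(2s)=0$ and $h_k\not\equiv0$ on $(s,\infty)$.

Suppose that a nonzero solution first vanishes at time $T$, and take a rational $s\in(T/2,T)$. If all $h_k$ vanished on $(s,\infty)$, then \eqref{e:flux} would give $\|\Phi(s)\|=\|\Phi(T)\|=0$. Hence $\zeta\in E_{k,s}$ for some $k$. It remains to show that each $E_{k,s}$ has probability $0$.

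The operators $Z$ in \eqref{e:Cayley} have a common core, on which they depend continuously on $\zeta$ in the product topology. By \eqref{e:Krein} and the Trotter--Kato theorem, $R(\ii)$ and the semigroup are strongly continuous in $\zeta$. Thus $E_{k,s}$ is the projection of a Borel set of pairs $(\zeta,\Psi)$, and so it is universally measurable.

Let $\zeta,\zeta'\in E_{k,s}$ differ exactly in the $k$-th entry, and let $\Phi,\Phi'$ be the corresponding solutions. For fixed $t$, the function $\wt\Phi(t_1)=\{-\overline{u'(t-t_1)},\ \overline{p'(t-t_1)}\}$ solves the acoustic equation for $0\le t_1\le t$. Since the $y_j$ are real, \eqref{e:flux} gives
\[
(\Phi(t)|\wt\Phi(t))-(\Phi(0)|\wt\Phi(0))=(\zeta_k'-\zeta_k)\int_0^th_k(t_1)h_k'(t-t_1)\,\dd t_1 ,
\]
where $h_k'$ corresponds to $\Phi'$. The left-hand side vanishes for $t\ge2s$. However, by the Titchmarsh convolution theorem, the right endpoint of the support of $h_k*h_k'$ is the sum of those of $h_k$ and $h_k'$, and so it exceeds $2s$. This is a contradiction. Hence, when the other entries are fixed, at most one value of $\zeta_k$ gives a point of $E_{k,s}$. Fubini's theorem completes the proof.
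\end{proof}

\subsection{Other questions}

Real-valued eigenfunctions $y_j$ can always be chosen, but the random operator depends on the choice of the basis inside multiple eigenspaces. In Theorem \ref{t:Comp}, real-valuedness is used for the relation $G_{jk}=G_{kj}$, and we do not know whether it can be dropped. Theorem \ref{t:Dich} holds for every eigenbasis.

For heavy-tailed distributions that do not satisfy the assumptions of Theorem \ref{t:Dich} (iii), we have shown that the essential spectrum appears at all scales, but we have not computed it explicitly. We also give no estimate of the remainder in Weyl's law.

\begin{thebibliography}{99}
\small
\bibitem{AM93} M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, Comm. Math. Phys. 157 (1993), 245--278.
\bibitem{BS72} M.Sh. Birman, M.Z. Solomyak, Spectral asymptotics of nonsmooth elliptic operators I, II, Trudy Moskov. Mat. Obshch. 27 (1972), 3--52; 28 (1973), 3--34.
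\bibitem{BS80} M.Sh. Birman, M.Z. Solomyak, Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory, Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.
\bibitem{GMMM11} F. Gesztesy, I. Mitrea, D. Mitrea, M. Mitrea, On the nature of the Laplace--Beltrami operator on Lipschitz manifolds, J. Math. Sci. 172 (2011), 279--346.
\bibitem{GK69} I.C. Gohberg, M.G. Krein, Introduction to the theory of linear nonselfadjoint operators, Amer. Math. Soc., 1969.
\bibitem{GK70} I.C. Gohberg, M.G. Krein, Theory and applications of Volterra operators in Hilbert space, Amer. Math. Soc., 1970.
\bibitem{GG91} V.I. Gorbachuk, M.L. Gorbachuk, Boundary value problems for operator differential equations, Kluwer, 1991.
\bibitem{HS08} M. Hager, J. Sj\"ostrand, Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators, Math. Ann. 342 (2008), 177--243.
\bibitem{K24} I.M. Karabash, Random acoustic boundary conditions and Weyl's law for Laplace--Beltrami operators on non-smooth boundaries, arXiv:2410.15150.
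\bibitem{K25} I.M. Karabash, M-dissipative generalized impedance boundary conditions, discrete spectra, and pointwise multipliers between fractional Sobolev spaces, arXiv:2502.00493.
\bibitem{K26} I.M. Karabash, Sobolev multipliers and fractional Gaussian fields on Lipschitz boundaries with applications to deterministic and random acoustic systems, arXiv:2601.14600.
\bibitem{M75} A. Majda, Disappearing solutions for the dissipative wave equation, Indiana Univ. Math. J. 24 (1975), 1119--1133.
\bibitem{MM82} A.S. Markus, V.I. Matsaev, Comparison theorems for spectra of linear operators, and spectral asymptotics, Trudy Moskov. Mat. Obshch. 45 (1982), 133--181.
\bibitem{P21} V. Petkov, Weyl formula for the eigenvalues of the dissipative acoustic operator, arXiv:2104.02341.
\bibitem{S00} J. Sj\"ostrand, Asymptotic distribution of eigenfrequencies for damped wave equations, Publ. Res. Inst. Math. Sci. 36 (2000), 573--611.
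\bibitem{W25} Y. Wang, Complex analysis of symmetric operators. II: entire operators with deficiency index 1, arXiv:2510.20249.
\end{thebibliography}

\end{document}
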